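\documentclass{article}
\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RG}{\mathrm{RG}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\LCA}{\mathrm{LCA}}
\newcommand{\dFD}{d_{FD}}
\newcommand{\dFC}{d_{FC}}
\renewcommand{\epsilon}{\varepsilon}

\title{Intrinsic Bottleneck Distance for Reeb Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The barcode of a Reeb graph lists its branches and loops but forgets how they are attached. Beers and Grindstaff showed that for merge trees this loss disappears along paths: the intrinsic metric induced by the bottleneck distance is the interleaving distance. We extend their theorem to all Reeb graphs. Every continuous path has the same length in the bottleneck, interleaving, functional distortion, functional contortion and universal distances, and the common intrinsic metric is the universal distance. This remains true in the completion, where there may be infinitely many branches and loops. We also prove that any two finite Reeb graphs are joined by a geodesic, and that the universal distance to a fixed graph is locally at most three times the bottleneck distance, the factor three being optimal. Finally, for merge trees and every $1\le p\le\infty$, we show that the intrinsic $p$-Wasserstein distance is the $p$-presentation distance.
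\end{abstract}

\section{Introduction}

The \emph{Reeb graph} of a real-valued function records how the components of its level sets appear, merge, split and vanish. A \emph{merge tree} is the special case in which components only appear and merge. Both have a \emph{barcode}, a multiset of intervals with one member for each branch or loop. Barcodes are compared by the \emph{bottleneck distance} $d_B$, which is easy to compute but cannot separate graphs assembled differently from the same pieces.

Several distances do separate Reeb graphs: the interleaving distance $d_I$ \cite{dSMP}, the functional distortion distance $\dFD$ \cite{BGW}, the functional contortion distance $\dFC$ \cite{BBF}, and the \emph{universal distance} $d_U$, which is also the edit distance of \cite{BLM}. The last is the largest distance that is stable under uniform perturbation of the function. Bauer, Bjerkevik and Fluhr \cite{BBF} showed that these four agree on merge trees. On general Reeb graphs they are pairwise different, and the best constant in $d_U\le Cd_I$ is $C=5$.

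Each of these distances $d$ induces an \emph{intrinsic} distance $\widehat d$, the infimal length of a continuous path between two graphs. Carri\`ere and Oudot \cite{CO} proved that $\dFD\le 22\,d_B$ for distances from a fixed Reeb graph to nearby ones, and deduced that
\[
\tfrac1{22}\,\widehat d_{FD}\le \widehat d_B\le 2\,\widehat d_{FD}.
\]
They asked whether the constant $22$ can be improved and whether shortest paths exist. Exact results have been available for merge trees. Gasparovic et al.\ \cite{GMOTWW} proved that $d_I$ is intrinsic there, and Beers and Grindstaff \cite[Theorem 21]{BG} proved that $\widehat d_B=d_I$. The latter also constructed geodesics, and predicted an analogue of their theorem for the $p$-presentation distances $d_I^p$ of Cardona et al.\ \cite{CCLL}. Their two conjectures on the number of leaves along a geodesic have since been settled by Pineda Montoya et al.\ \cite{PGPR}. In related settings, Vipond \cite{Vip} compared intrinsic metrics on multiparameter modules up to a constant, and Ayhan and Needham \cite{AN} identified the intrinsic erosion distance on persistence diagrams with $d_B$.

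In Theorem \ref{thm:main} we prove that on Reeb graphs
\[
\widehat d_B=\widehat d_I=\widehat d_{FD}=\widehat d_{FC}=d_U .
\]
In fact all five distances assign the same length to every continuous path. No genericity is assumed, and the theorem also holds on the completion of the space of Reeb graphs, in which every continuous function on a compact connected polyhedron determines a point. We answer both questions of Carri\`ere and Oudot: shortest paths exist between finite Reeb graphs (Theorem \ref{thm:geo}), and $22$ can be replaced by $3$, even for the larger distance $d_U$, for which $3$ is optimal (Theorem \ref{thm:three}). In Theorem \ref{thm:p} we confirm the prediction of Beers and Grindstaff: on merge trees, the $p$-Wasserstein distance $W_p$ satisfies
\[
\widehat W_p=d_I^p\qquad\text{for all }1\le p\le\infty,
\]
and geodesics exist. The case $p=\infty$ is their theorem.

The proof in \cite{BG} rests on the fact that $d_B(T,T')=d_I(T,T')$ for all merge trees $T'$ near a fixed $T$. The corresponding statement for Reeb graphs is false (Proposition \ref{prop:example}). We prove equality only for nearby graphs having the same number of critical values. This divides the space into countably many pieces, and Lebesgue's differentiation theorem shows that a continuous path gains nothing by passing between them, however often it does so.

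\section{Background}

\subsection{Reeb Graphs}

\begin{definition}
A \emph{Reeb graph} is a pair $(R,f)$, where $R$ is a finite connected graph and $f:R\to\R$ is continuous and strictly monotone on each edge. Parallel edges are allowed, and $R$ may be a single vertex. We call $f$ the \emph{height} and use it as the coordinate on each edge. We write $\RG$ for the set of Reeb graphs up to height-preserving homeomorphism.
\end{definition}

The \emph{span} of a connected subset is the length of its image under $f$. A point is \emph{regular} if exactly one direction leads up from it and exactly one leads down, and is \emph{critical} otherwise. The heights of critical points form the finite set $C(R)$ of \emph{critical values}. We say that $R$ \emph{has gap} $g>0$ if distinct critical values differ by at least $g$.

Given a continuous function $F$ on a space $X$, collapse each component of each level set to a point. If the result is a Reeb graph $R$, we call it the Reeb graph of $F$. This is always the case for a piecewise linear (PL) function on a compact connected polyhedron. The quotient map $X\to R$ has connected fibers. Hence the preimage of a connected set that is open or closed is connected.

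For a compact interval $I=[s,t]$, let $I^\delta=[s-\delta,t+\delta]$, and let $R(I)=R[s,t]$ be the set of components of $f^{-1}(I)$. We abbreviate $R[t,t]$ to $R[t]$. An inclusion $I\subseteq J$ induces a map $R(I)\to R(J)$, and
\begin{equation}\label{eq:regular}
R(I)\to R(J)\text{ is a bijection if }J\setminus I\text{ contains no critical value.}
\end{equation}
If $C(R)=\{c_1,\dots,c_k\}$ and $m_0<c_1<m_1<\dots<c_k<m_k$, then $R$ can be rebuilt from the numbers $c_i$ and the diagram
\begin{equation}\label{eq:zigzag}
R[m_0]\to R[m_0,m_1]\leftarrow R[m_1]\to\cdots\to R[m_{k-1},m_k]\leftarrow R[m_k].
\end{equation}
Each element of $R[m_{i-1},m_i]$ is a vertex at height $c_i$, each element of $R[m_i]$ is an edge, and the arrows attach edges to vertices.

\begin{definition}
A \emph{$\delta$-interleaving} between $(R,f)$ and $(R',f')$ consists of maps $\alpha:R(I)\to R'(I^\delta)$ and $\beta:R'(I)\to R(I^\delta)$, natural in $I$, such that $\beta\alpha$ and $\alpha\beta$ are induced by $I\subseteq I^{2\delta}$. The \emph{interleaving distance} $d_I(R,R')$ is the infimum of such $\delta$.

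The \emph{universal distance} $d_U(R,R')$ is the infimum of $\|F-F'\|_\infty$ over all spaces $X$ and functions $F,F':X\to\R$ with Reeb graphs $R$ and $R'$.
\end{definition}

Both are metrics on $\RG$ \cite{dSMP,BLM,BBF}. (Open intervals are used in \cite{dSMP}, which gives the same infimum.) About $\dFD$ and $\dFC$ we need only the following.

\begin{theorem}[{\cite[Theorem 1]{BBF}}]\label{thm:BBF}
On $\RG$, $d_I\le \dFD\le \dFC\le d_U\le 5d_I$.
\end{theorem}

We give $\RG$ the topology shared by these four metrics, and write $\overline{\RG}$ for its completion under $d_U$. Every pseudometric bounded above by $d_U$ extends to $\overline{\RG}$ by continuity. A continuous function on a compact connected polyhedron determines a point of $\overline{\RG}$, namely the limit of the Reeb graphs of its PL approximations.

\begin{definition}
A \emph{coupling} of $R$ and $R'$ is a closed set $Z\subseteq R\times R'$ whose fibers over the points of $R$ and of $R'$ are all nonempty and connected. Its \emph{cost} is $\max_{(x,y)\in Z}|f(x)-f'(y)|$.
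\end{definition}

The functions $f(x)$ and $f'(y)$ on $Z$ have Reeb graphs $R$ and $R'$. Thus $d_U(R,R')$ is at most the cost of any coupling.

\subsection{The Bottleneck Distance}

Replace the sets in \eqref{eq:zigzag} by the vector spaces they span over a fixed field, and decompose the result into interval summands. A summand determines a \emph{bar}: the union of $\{c_i\}$ for each term $R[m_{i-1},m_i]$ in its support and $(c_i,c_{i+1})$ for each term $R[m_i]$. The multiset of bars is the \emph{barcode} $B(R)$ \cite{CdSM}. The endpoints of the bars are exactly the critical values, because at each $c_i$ one of the two attaching maps is not a bijection.

Exactly one bar is closed. It is the interval $f(R)$, and we call it the \emph{trunk}. Bars of the \emph{types} $[a,b)$, $(a,b]$ and $(a,b)$ record downward branches, upward branches and loops. These four types correspond to the parts $\mathrm{Ext}_0$, $\mathrm{Ord}_0$, $\mathrm{Rel}_1$ and $\mathrm{Ext}_1$ of the extended persistence diagram. Restricting to $f^{-1}(I)$ intersects every bar with $I$, and the closed bars of the restriction are the trunks of its components. Hence, as observed in \cite{KM},
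\begin{equation}\label{eq:rank}
\#\{J\in B(R):J\supseteq I\}=\#\{K\in R(I):f(K)=I\}.
\end{equation}
These numbers, for all compact intervals $I$, determine $B(R)$ by inclusion and exclusion.

\begin{definition}
A \emph{matching} pairs some bars of $B(R)$ with bars of $B(R')$ of the same type, and must pair the two trunks.\footnote{Some authors allow trunks to be unmatched. One-point graphs could then be translated at no cost, so some convention like ours is necessary. The two conventions agree for small distances from any graph other than a point.} A pair costs the larger of the distances between corresponding endpoints, and an unmatched bar costs half its length. The \emph{bottleneck distance} $d_B(R,R')$ is the minimum, over matchings, of the largest cost incurred.
\end{definition}

\begin{theorem}[\cite{CEH,CdSM}]\label{thm:stab}
If PL functions $F,F'$ on a compact connected polyhedron have Reeb graphs $R,R'$, then $d_B(R,R')\le\|F-F'\|_\infty$.
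\end{theorem}

This is the stability of extended persistence. The loops of $R$ correspond to the points of $\mathrm{Ext}_1(F)$ on one side of the diagonal. A loop whose point is matched across the diagonal has length at most $2\|F-F'\|_\infty$, so it may be left unmatched.

\subsection{Intrinsic Distances}

We follow the convention of \cite{CO,BG}, in which the topology is fixed independently of the pseudometric used to measure length.

\begin{definition}
Let $\rho$ be a pseudometric on a topological space $X$. The \emph{length} of a path $\gamma:[0,1]\to X$ is
\[
L_\rho(\gamma)=\sup_{0=t_0\le\dots\le t_n=1}\ \sum_{i=1}^n\rho\big(\gamma(t_{i-1}),\gamma(t_i)\big).
\]
The \emph{intrinsic distance} $\widehat\rho(x,y)$ is the infimum of $L_\rho(\gamma)$ over continuous paths from $x$ to $y$. A path attaining it is a \emph{geodesic}.
\end{definition}

\subsection{Merge Trees and Presentations}

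This subsection is used only in Section \ref{sec:p}.

A \emph{merge tree} $(T,f)$ is a finite rooted tree with a ray attached at the root, together with a height function that increases strictly towards the root and then to $\infty$ along the ray. We write $x\preceq y$ if $y$ is an ancestor of $x$, $\LCA$ for the least common ancestor, and $i^\epsilon(x)$ for the ancestor at height $f(x)+\epsilon$. A $\delta$-interleaving is a pair of continuous maps $\alpha:T\to T'$ and $\beta:T'\to T$ that raise heights by $\delta$ and have composites $i^{2\delta}$ \cite{MBW}. Such maps commute with every $i^\epsilon$. Let $\MT$ be the space of merge trees with the resulting metric $d_I$, and $\MT_n$ the subspace of trees with at most $n$ leaves.

The barcode of $T$ is its degree-zero sublevel set barcode. It has one bar $[a,b)$ for each leaf, and exactly one of these is infinite. A matching, which must pair the infinite bars, moves each finite endpoint either to the corresponding endpoint of its partner or, for an unmatched bar, to the midpoint. The \emph{$p$-Wasserstein distance} $W_p$ is the least $\ell^p$-norm of these displacements. In particular $W_\infty=d_B$.

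\begin{definition}[\cite{CCLL}]
A \emph{presentation} is a finite connected graph $G$ with real labels $h$ on its vertices and edges, such that each edge has a label at least as large as those of its endpoints. It presents the merge tree $T(G,h)$ whose points at height $t$ are the components of the subgraph $\{h\le t\}$. The \emph{$p$-presentation distance} $d_I^p(T,T')$ is the infimum of $\sum_j\|h_j-h_j'\|_p$ over finite chains of trees from $T$ to $T'$ whose $j$th link goes from $T(G_j,h_j)$ to $T(G_j,h'_j)$.
\end{definition}

\begin{theorem}[{\cite[Theorems 1.2 and 1.4]{CCLL}}]\label{thm:CCLL}
On $\MT$, $W_p\le d_I^p$ and $d_I=d_I^\infty\le d_I^p$.
\end{theorem}

Two presentations will be useful. A \emph{minimal presentation} has one vertex for each leaf, and $j-1$ edges for each branch point at which $j$ branches meet. Its labels are the finite endpoints of the bars, with multiplicity. Secondly, the subtree of all ancestors of points $x_1,\dots,x_N$ is presented on the complete graph $K_N$ by the labels $f(x_\mu)$ and $f(\LCA(x_\mu,x_\nu))$.

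\section{A Local Equality}

This section proves that the distances agree on nearby graphs with equally many critical values.

\begin{theorem}\label{thm:local}
Let $(R,f)$ have gap $g$ and critical values $c_1<\dots<c_k$. Suppose that $R'$ has exactly $k$ critical values $c_1'<\dots<c_k'$ and that $d_I(R,R')<g/6$. Then $R'\cong(R,\phi\circ f)$ for an increasing homeomorphism $\phi$ of $\R$ with $\phi(c_i)=c_i'$, and
\[
d_B(R,R')=d_I(R,R')=d_U(R,R')=\max_i|c_i-c_i'|.
\]
\end{theorem}

For merge trees the equality of distances holds without counting critical values \cite[Theorem 14]{BG}. We first show that here the hypothesis cannot be removed, even for graphs without loops.

\begin{proposition}\label{prop:example}
There are Reeb graphs $Y$ and $Y_\delta$, for $0<\delta<1/6$, all of them trees, with
\[
d_B(Y,Y_\delta)\le\delta\qquad\text{and}\qquad d_U(Y,Y_\delta)=3\delta.
\]
\end{proposition}

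\begin{proof}
The graphs are drawn in Figure \ref{fig:Y}. In $Y$, a vertex $o$ at height $0$ is joined to two leaves at height $1$ and one at height $-1$. In $Y_\delta$, a vertex $v$ at height $\delta$ is joined to two leaves at height $1$ and to a vertex $w$ at height $3\delta$, and $w$ is joined to a leaf at height $-1$. By \eqref{eq:rank},
\[
B(Y)=\{[-1,1],\ (0,1]\},\qquad B(Y_\delta)=\{[-1,1],\ (\delta,1],\ [\delta,3\delta),\ (\delta,3\delta]\},
\]
so $d_B\le\delta$. Flattening the part of $Y_\delta$ over $[0,3\delta]$ to height $0$, and stretching $[3\delta,1]$ to $[0,1]$, gives a function with Reeb graph $Y$. So $d_U\le3\delta$.

Suppose that functions on a space $X$ at distance less than $3\delta$ have quotient maps $p:X\to Y$ and $q:X\to Y_\delta$. The connected set $q(p^{-1}(o))$ misses $w$, so it lies in one of the two components of $Y_\delta\setminus\{w\}$. Let $A$ be the closure of the other component. Then $p(q^{-1}(A))$ is connected and misses $o$. If $A$ is the edge from $w$ down to height $-1$, this set contains points of both positive and negative height. Otherwise $A$ contains all points of height greater than $3\delta$, and the set contains both upper leaves of $Y$. Both cases are impossible.
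\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[thick,scale=1.4]
\draw (0,-1)--(0,0)--(-0.5,1) (0,0)--(0.5,1);
\fill (0,0) circle (1pt) node[right]{$o$};
\node at (0,-1.25){$Y$};
\draw (2.3,1)--(2.7,0.15)--(2.9,1) (2.7,0.15)--(3.4,0.45)--(3.7,-1);
\fill (2.7,0.15) circle (1pt) node[below]{$v$};
\fill (3.4,0.45) circle (1pt) node[above]{$w$};
\node at (3.1,-1.25){$Y_\delta$};
\end{tikzpicture}
\caption{The trees of Proposition \ref{prop:example}, plotted by height.}
\label{fig:Y}
\end{figure}

Theorem \ref{thm:local} follows from two lemmas. In both, $R$ has gap $g$ and critical values $c_1<\dots<c_k$. We put $m_0=c_1-g/2$, $m_k=c_k+g/2$, and $m_i=(c_i+c_{i+1})/2$ for $0<i<k$.

\begin{lemma}\label{lem:detect}
If $R'$ is $\delta$-interleaved with $R$ and $\delta<g/6$, then every critical value of $R$ is within $\delta$ of a critical value of $R'$.
\end{lemma}

\begin{proof}
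Suppose that $c\in C(R)$ and that $[c-\delta,c+\delta]$ misses $C(R')$. Choose $0<\eta<g/6$ so that $[c-\delta-\eta,c+\delta]$ also misses it, and put $s=c-g/2$. Let $c-g<s'\le s$. By \eqref{eq:regular}, the sets $R[s',t]$ with $s\le t<c$ are all identified with the set $A$ of edges arriving at level $c$ from below. Those with $c\le t<c+g$ are identified with $V=f^{-1}(c)$. Inclusion induces the attaching map $a:A\to V$. Let $b$ be the composite
\[
V=R[s,c]\xrightarrow{\ \alpha\ }R'[s-\delta,c+\delta]\xleftarrow{\ \cong\ }R'[s-\delta,c-\delta-\eta]\xrightarrow{\ \beta\ }R[s-2\delta,c-\eta]=A.
\]
By naturality of $\alpha$, the map $ba$ is $\beta\alpha:R[s,c-2\delta-\eta]\to R[s-2\delta,c-\eta]$. By naturality of $\beta$, the map $ab$ is $\beta\alpha:R[s,c]\to R[s-2\delta,c+2\delta]$. Both are identities, so $a$ is a bijection. The same argument applies to the edges arriving from above. Thus every point at level $c$ is regular, a contradiction.
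\end{proof}

\begin{lemma}\label{lem:collapse}
Suppose that $d_I(R,R')<g/6$ and that every critical value of $R'$ is within $r<g/6$ of $C(R)$. Then the diagrams \eqref{eq:zigzag} formed from $R$ and $R'$ at the levels $m_i$ are isomorphic, and $d_U(R,R')\le r$.
\end{lemma}

\begin{proof}
Take a $\delta$-interleaving with $\delta<g/6$, and let $I$ be one of the intervals in \eqref{eq:zigzag}. Neither graph has a critical value within $2\delta$ of any $m_i$. By \eqref{eq:regular}, we may identify $R(I)$ with $R(I^\delta)$ and $R(I^{2\delta})$, and likewise for $R'$. Then $\alpha$ and $\beta$ are inverse isomorphisms between the diagrams.

The range of $f'$ lies in $[c_1-r,c_k+r]$. On this interval let $\psi$ be the continuous function equal to $c_i$ on $[c_i-r,c_i+r]$ and affine in between. Then $|\psi(t)-t|\le r$. The Reeb graph of $\psi\circ f'$ has a vertex at height $c_i$ for each element of $R'[c_i-r,c_i+r]\cong R'[m_{i-1},m_i]$, and an edge for each element of $R'[m_i]$, attached by the inclusion maps. It is therefore isomorphic to $R$, and $d_U(R,R')\le\|\psi\circ f'-f'\|_\infty\le r$.
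\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $d_I(R,R')<\delta<g/6$. The $k$ disjoint intervals $[c_i-\delta,c_i+\delta]$ each contain a critical value of $R'$ by Lemma \ref{lem:detect}, so $|c_i-c_i'|\le\delta$. Hence $r=\max_i|c_i-c_i'|$ is at most $d_I(R,R')$. Lemma \ref{lem:collapse} gives $d_U\le r\le d_I\le d_U$. Since $m_{i-1}<c_i'<m_i$, it also gives $R'\cong(R,\phi\circ f)$.

Matching each bar with its image under $\phi$ shows that $d_B\le r$. Every bar of $R$ other than the trunk has length at least $g$, so an optimal matching pairs all bars of $R$. Each $c_i$ is an endpoint of one of them, and the nearest critical value of $R'$ is $c_i'$. Hence $d_B\ge r$.
\end{proof}

\section{Existence of Geodesics}

We next show that the infimum defining $d_U$ is attained, and on a space simple enough that linear interpolation stays within $\RG$.

\begin{theorem}\label{thm:geo}
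Any $R,R'\in\RG$ have a coupling of cost $\delta=d_U(R,R')$ that is a polyhedron. There is a path $\gamma$ in $\RG$ from $R$ to $R'$ with $L_{d_U}(\gamma)=\delta$. If $R$ and $R'$ have $n$ and $m$ cells, each $\gamma(t)$ can be taken to have $O(nm)$ critical points.
\end{theorem}

\begin{lemma}\label{lem:attain}
Any $R,R'\in\RG$ have a coupling of cost $d_U(R,R')$.
\end{lemma}

\begin{proof}
Choose a minimizing sequence of spaces $X_j$, with quotient maps $p_j:X_j\to R$ and $q_j:X_j\to R'$. Let $Z_j$ be the closure of the image of $(p_j,q_j)$ in $R\times R'$. After passing to a subsequence, $Z_j$ converges in the Hausdorff metric to a closed set $Z$. This set projects onto both factors, and $|f(x)-f'(y)|\le d_U(R,R')$ on it.

Suppose the fiber of $Z$ over $x\in R$ is covered by disjoint open sets $V_1,V_2\subseteq R'$ and meets both. By compactness, $x$ has a connected open neighborhood $U$ such that $Z$ misses $\overline U\times(R'\setminus(V_1\cup V_2))$. For large $j$ the set $Z_j$ also misses this compact set, and it meets both $U\times V_1$ and $U\times V_2$. Then $V_1$ and $V_2$ separate the connected set $q_j(p_j^{-1}(U))$, a contradiction. The fibers over $R'$ are treated in the same way.
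\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geo}]
Let $Z$ be the coupling from Lemma \ref{lem:attain}. If either graph is a point, then $Z=R\times R'$ is already a polyhedron. Otherwise $R\times R'$ is a union of rectangles $Q=e\times e'$, where $e$ and $e'$ are closed edges. A closed connected subset of a graph meets an edge in at most two intervals. Applied to the fibers of $Z$ over vertices, this shows that $Z\cap\partial Q$ is a union of at most eight segments, some possibly points. For each component $K$ of $Z\cap Q$, let $P_K\subseteq Q$ be the convex hull of $K\cap\partial Q$.

We claim that $P_K$ and $K$ have the same projection to $e$, and likewise to $e'$. The projection of $K$ is an interval, so it contains that of $P_K$. Conversely, let $z=(x,y)\in K$. If $z\in\partial Q$, then $z\in P_K$. Otherwise, let $A\subseteq e$ be the arc from $x$ to either endpoint of $e$. The set $N=Z\cap(A\times R')$ is compact and connected. Its subset $O=N\cap(Q\setminus\partial Q)$ is relatively open and contains $z$, and it is proper because $N$ has points over the endpoint of $e$. By the boundary bumping theorem \cite[Theorem 5.4]{Nad}, the component of $\overline O$ containing $z$ meets $\overline O\setminus O\subseteq\partial Q$. This component lies in $K$, so $K\cap\partial Q$ has a point over $A$. This holds for both choices of $A$, so $x$ is in the projection of $P_K$, as claimed.

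In particular every $K$ meets $\partial Q$, so each rectangle contains at most eight components. Let $Z'$ be the union of the finitely many polygons $P_K$. By convexity, $|f(x)-f'(y)|\le\delta$ on $Z'$. Fix $x\in R$, and use a subscript $x$ for fibers over $x$. The connected set $Z_x$ is the finite union of the nonempty closed sets $K_x$, so their intersection graph is connected. By the claim, $(P_K)_x$ is nonempty exactly when $K_x$ is, and it is then an interval. If $K_x$ and $L_x$ meet for distinct components $K,L$, they do so on the boundaries of two different rectangles, so $(P_K)_x$ and $(P_L)_x$ also meet. Hence $Z'_x$ is nonempty and connected. The same holds over $R'$, so $Z'$ is a polyhedral coupling of cost $\delta$.

Let $\gamma(t)$ be the Reeb graph of the PL function $(1-t)f(x)+tf'(y)$ on $Z'$. Then $d_U(\gamma(s),\gamma(t))\le|s-t|\delta$, so $\gamma$ has length $\delta$. The polygons in one rectangle are spanned by at most sixteen points, so $Z'$ has a triangulation with $O(nm)$ vertices on which these functions are simplexwise linear. Every critical point of $\gamma(t)$ is the image of such a vertex.
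\end{proof}

Applying Theorem \ref{thm:stab} to this coupling recovers the stability of $d_B$ in the form we need.

\begin{corollary}\label{cor:dB}
On $\RG$, $d_B\le d_U$.
\end{corollary}

\section{Proving the Main Theorem}

\begin{theorem}\label{thm:main}
Let $\rho$ be any of $d_B$, $d_I$, $\dFD$ and $\dFC$. Every continuous path $\gamma$ in $\overline{\RG}$ satisfies
\[
L_\rho(\gamma)=L_{d_U}(\gamma).
\]
Consequently $\widehat\rho=d_U$, both on $\RG$ and on $\overline{\RG}$. On $\RG$, the paths of Theorem \ref{thm:geo} are geodesics for all five distances.
\end{theorem}

The first lemma passes from local inequalities on countably many pieces to an inequality of lengths. It is an elementary piece of real analysis. A related use of differentiation almost everywhere appears in \cite[Theorem 4.7]{AN}.

\begin{lemma}\label{lem:glue}
Let $(X,d)$ be a metric space, let $\rho$ be a pseudometric on $X$, and let $X=\bigcup_{k\ge1}X_k$. Suppose that for every $k$ and every $x\in X_k$ we have $d(x,x')\le\rho(x,x')$ for all $x'\in X_k$ sufficiently $d$-close to $x$. Then $L_d(\gamma)\le L_\rho(\gamma)$ for every $d$-continuous path $\gamma$.
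\end{lemma}

\begin{proof}
Length is additive over subintervals, so it suffices to show that $D=d(\gamma(0),\gamma(1))$ is at most $L_\rho(\gamma)$. Assume that $D>0$ and $L_\rho(\gamma)<\infty$. For $y\in[0,D]$, let $\tau(y)$ be the first time $t$ at which $d(\gamma(0),\gamma(t))=y$. By the intermediate value theorem, $\tau$ is defined and strictly increasing. Put
\[
x(y)=\gamma(\tau(y)),\qquad \lambda(y)=L_\rho\big(\gamma|_{[0,\tau(y)]}\big),\qquad E_k=\{y:x(y)\in X_k\}.
\]
A monotone function has countably many discontinuities, and a subset of $\R$ has countably many isolated points. So, with countably many exceptions, each $y$ is a continuity point of $\tau$ and a non-isolated point of some $E_k$. For such a $y$, choose $y_j\to y$ in $E_k\setminus\{y\}$. Then $x(y_j)\to x(y)$ within $X_k$, and for large $j$
\[
|\lambda(y_j)-\lambda(y)|\ge\rho\big(x(y),x(y_j)\big)\ge d\big(x(y),x(y_j)\big)\ge|y_j-y|.
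\]
By Lebesgue's theorem the nondecreasing function $\lambda$ is differentiable almost everywhere, and the display shows that $\lambda'\ge1$ almost everywhere. Hence $L_\rho(\gamma)\ge\lambda(D)-\lambda(0)\ge\int_0^D\lambda'\ge D$.
\end{proof}

This already handles paths in $\RG$. To reach the completion we simplify a whole path at once, without increasing its length. Apart from the treatment of graphs of small span, the operator below is the truncated smoothing of Chambers, Munch and Ophelders \cite{CMO} with truncation $2\epsilon$, whose effect on barcodes is studied in \cite{ACM}. We prove the properties we use.

\begin{lemma}\label{lem:S}
For each $\epsilon\ge0$ there is a map $S_\epsilon:\RG\to\RG$ with the following properties.
\begin{enumerate}
\item[(a)] $d_U(R,S_\epsilon R)\le\epsilon$.
\item[(b)] $B(S_\epsilon R)$ is obtained from $B(R)$ by keeping the midpoint and type of each bar and changing its half-length from $r$ to $\max(r-\epsilon,0)$. Bars other than the trunk are discarded if $r\le\epsilon$.
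\item[(c)] $S_\epsilon$ is $1$-Lipschitz for $d_B$ and for $d_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_0$ be the identity, and let $\epsilon>0$. If $R$ has span less than $2\epsilon$, let $S_\epsilon R$ be a single point at the midpoint of $f(R)$. Then (a) and (b) are clear.

Otherwise let $q:R\times[-\epsilon,\epsilon]\to U$ be the quotient map to the Reeb graph of $f(x)+s$. The points of $U$ at height $t$ are the pairs $(t,K)$ with $K\in R[t-\epsilon,t+\epsilon]$. Call $(t,K)$ \emph{high} if $K$ reaches level $t+\epsilon$, and \emph{low} if it reaches level $t-\epsilon$. Every point is high or low, since otherwise $K$ would be all of $R$ and would have span less than $2\epsilon$. The high points form the set $q(R\times\{-\epsilon\})$ and the low points form $q(R\times\{\epsilon\})$. Both are subgraphs of a subdivision of $U$. Define $S_\epsilon R$ to be their intersection.

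\emph{Proof of (a).} Fix $x\in R$. The set of $s$ for which $q(x,s)$ is high is closed and contains $-\epsilon$. It is an interval: if a path in $f^{-1}[t-\epsilon,t+\epsilon]$ joins $x$ to level $t+\epsilon$, and $f(x)-\epsilon\le t'\le t$, then up to its first visit to level $t'+\epsilon$ the path stays in $f^{-1}[t'-\epsilon,t'+\epsilon]$. Similarly, the set of $s$ for which $q(x,s)$ is low is a closed interval containing $\epsilon$. The two intervals cover $[-\epsilon,\epsilon]$, so their intersection is a nonempty interval. Therefore the compact set
\[
Z=\{(x,q(x,s)):q(x,s)\in S_\epsilon R\}
\]
has a nonempty connected fiber over each $x\in R$. Its fiber over $(t,K)$ is $K$. Thus $S_\epsilon R$ is connected and $Z$ is a coupling of cost at most $\epsilon$. This also shows that if $f(R)=[a,b]$, then the range of heights of $S_\epsilon R$ is $[a+\epsilon,b-\epsilon]$.

\emph{Proof of (b).} Let $I$ be a compact interval. Each $(t,K)\in S_\epsilon R$ with $t\in I$ satisfies $K\subseteq L$ for a unique $L\in R(I^\epsilon)$. If $L$ has span less than $2\epsilon$, no point belongs to it in this way. Otherwise, viewing $L$ as a Reeb graph, the points belonging to $L$ form the image of $S_\epsilon L$, which is compact, connected and nonempty. Hence, naturally in $I$,
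\begin{equation}\label{eq:S}
(S_\epsilon R)(I)\cong\{L\in R(I^\epsilon):L\text{ has span at least }2\epsilon\}.
\end{equation}
The component corresponding to $L$ maps onto $I$ exactly when $L$ maps onto $I^\epsilon$. Now \eqref{eq:rank} gives (b).

\emph{Proof of (c).} Pairing bars with midpoints $u,u'$ and half-lengths $r,r'$ costs $|u-u'|+|r-r'|$, and leaving the first unmatched costs $r$. The operation in (b) increases neither cost. If only the second bar of a pair is discarded, the first now costs $r-\epsilon\le r-r'$. This proves the claim for $d_B$.

Let $\alpha,\beta$ be a $\delta$-interleaving of $R$ and $R'$, and let $L\in R(J)$. By naturality, for each $x\in L$ the component $\alpha(L)$ has a point whose height is within $\delta$ of $f(x)$. In particular, the trunks of $R$ and $R'$ satisfy $|u-u'|+|r-r'|\le\delta$. If one graph, say $R'$, has span less than $2\epsilon$, then $S_\epsilon R'$ is a point and
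\[
d_I(S_\epsilon R,S_\epsilon R')\le d_U(S_\epsilon R,S_\epsilon R')\le|u-u'|+\max(r-\epsilon,0)\le\delta.
\]
Suppose both graphs have span at least $2\epsilon$, and that $L$ does too. If $\alpha(L)$ reaches the top of $J^\delta$, its span is at least $(\max J+\delta)-(\min f(L)+\delta)\ge2\epsilon$. The same holds if it reaches the bottom. If it reaches neither, it is all of $R'$. So $\alpha$, and likewise $\beta$, preserves the subsets in \eqref{eq:S}, and they restrict to a $\delta$-interleaving of $S_\epsilon R$ and $S_\epsilon R'$.
\end{proof}

By (c) and Theorem \ref{thm:BBF}, $S_\epsilon$ is $5$-Lipschitz for $d_U$. It therefore extends continuously to $\overline{\RG}$, where (a) and (c) remain true.

\begin{lemma}\label{lem:finite}
For $\epsilon>0$, the extension of $S_\epsilon$ maps $\overline{\RG}$ into $\RG$.
\end{lemma}

\begin{proof}
Let $(R_j)$ be a Cauchy sequence in $\RG$. After dropping finitely many terms, Corollary \ref{cor:dB} lets us assume that $d_B(R_j,R_1)<\epsilon$ for all $j$. Every bar of $R_j$ longer than $2\epsilon$ is then matched to a bar of $R_1$. By (b), $S_\epsilon R_j$ has at most $N=|B(R_1)|$ bars, and these lie in a fixed bounded interval. So it has at most $2N$ critical values and, by \eqref{eq:rank}, at most $N$ points at each level. This leaves finitely many possibilities for the diagram \eqref{eq:zigzag}. Along a subsequence we thus have $S_\epsilon R_j=(G,f_j)$ for a fixed graph $G$, where the $f_j$ are linear on edges and converge uniformly. Their limit is a PL function on $G$, and its Reeb graph is $\lim_j S_\epsilon R_j$.
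\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\rho\le d_U$, we have $L_\rho\le L_{d_U}$. By Theorem \ref{thm:BBF} it suffices to prove the reverse inequality for $\rho=d_B$ and $\rho=d_I$. Let $X_k\subseteq\RG$ be the set of graphs with exactly $k$ critical values. Theorem \ref{thm:local} verifies the hypothesis of Lemma \ref{lem:glue} with $d=d_U$, which proves the inequality for paths in $\RG$.

Now let $\gamma$ be a continuous path in $\overline{\RG}$, and let $\epsilon>0$. By Lemma \ref{lem:finite}, $S_\epsilon\circ\gamma$ is a continuous path in $\RG$. Hence, by Lemma \ref{lem:S},
\[
d_U\big(\gamma(0),\gamma(1)\big)\le2\epsilon+L_{d_U}(S_\epsilon\circ\gamma)=2\epsilon+L_\rho(S_\epsilon\circ\gamma)\le2\epsilon+L_\rho(\gamma).
\]
Letting $\epsilon\to0$ and applying the result to subpaths gives $L_{d_U}(\gamma)\le L_\rho(\gamma)$.

It follows that $\widehat\rho=\widehat d_U$. On $\RG$ we have $\widehat d_U=d_U$ by Theorem \ref{thm:geo}. The same holds on $\overline{\RG}$, since concatenating geodesics along a rapidly convergent sequence joins any point of $\overline{\RG}$ to $\RG$ by an arbitrarily short path.
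\end{proof}

\section{The Optimal Local Constant}

Although the local equality of \cite{BG} fails for Reeb graphs, we can determine exactly how badly it fails.

\begin{theorem}\label{thm:three}
If $R\in\RG$ has gap $g$, and $R'\in\RG$ satisfies $d_U(R,R')<g/12$, then
\[
d_B(R,R')\le d_U(R,R')\le3\,d_B(R,R').
\]
There is an $R$ for which no smaller constant than $3$ works on any neighborhood.
\end{theorem}

\begin{proof}
Let $\delta=d_B(R,R')$, so that $\delta<g/12$ by Corollary \ref{cor:dB}, and fix an optimal matching. The operator $S_\delta$ discards every unmatched bar of $R'$ and moves the endpoints of the surviving bars by at most $\delta$. So every critical value of $S_\delta R'$ is within $2\delta<g/6$ of $C(R)$. Moreover $d_I(R,S_\delta R')\le d_U(R,R')+\delta<g/6$. Lemma \ref{lem:collapse} gives $d_U(R,S_\delta R')\le2\delta$, and Lemma \ref{lem:S}(a) gives $d_U(R,R')\le3\delta$. The last statement is Proposition \ref{prop:example}.
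\end{proof}

\section{Wasserstein Distances on Merge Trees}\label{sec:p}

The same method proves the $\ell^p$ statement proposed at the end of \cite{BG}.

\begin{theorem}\label{thm:p}
Let $1\le p\le\infty$.
\begin{enumerate}
\item[(i)] Every continuous path $\gamma$ in $\MT$ satisfies $L_{W_p}(\gamma)=L_{d_I^p}(\gamma)$.
\item[(ii)] Trees $T$ and $T'$ with $n$ and $m$ leaves are joined by a $d_I^p$-continuous path in $\MT_{n+m}$ of length $d_I^p(T,T')$.
\end{enumerate}
Consequently $\widehat W_p=d_I^p$, whether paths are required to be continuous for $d_I$ or for $d_I^p$.
\end{theorem}

We need one lemma, which uses the labeling from \cite[Theorem 4.1]{GMOTWW}.

\begin{lemma}\label{lem:bounded}
If $T$ and $T'$ have $n$ and $m$ leaves, then $d_I^p(T,T')\le(n+m)^{2/p}\,d_I(T,T')$.
\end{lemma}

\begin{proof}
Given a $\delta$-interleaving, list the $n+m$ pairs $(x_\nu,x_\nu')$ of the form $(l,\alpha(l))$ or $(\beta(l'),l')$, where $l$ and $l'$ are leaves. In either case $x_\nu'\preceq\alpha(x_\nu)$, so $\LCA(x_\mu',x_\nu')\preceq\alpha(\LCA(x_\mu,x_\nu))$. The symmetric statement also holds. The resulting presentations of $T$ and $T'$ on $K_{n+m}$ thus differ by at most $\delta$ in each of at most $(n+m)^2$ labels.
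\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}(i)]
By Theorem \ref{thm:CCLL}, only $L_{d_I^p}\le L_{W_p}$ needs proof. Let $T$ have critical values $c_1<\dots<c_k$ and gap $g$. Let $T'$ also have $k$ critical values $c_i'$, with $d_I^p(T,T')<g/6$. Cut both trees off at a common height at least $g$ above all these values. This gives Reeb graphs whose components over an interval $I$, when there are any, correspond to the points of the uncut tree at height $\max I$. So an interleaving of the trees induces one of these graphs. By Theorem \ref{thm:local}, $T'\cong(T,\phi\circ f)$, where $\phi(c_i)=c_i'$ and $|c_i-c_i'|<g/6$.

If $h$ is the labeling of a minimal presentation of $T$, then $\phi\circ h$ presents $T'$. Hence $d_I^p(T,T')\le\|\phi\circ h-h\|_p$. An optimal matching for $W_p$ costs less than $g/6$, so it pairs every bar of $T$, and it moves each endpoint at $c_i$ by at least $|c_i-c_i'|$. The labels $h$ list these endpoints with multiplicity. Therefore
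\[
W_p(T,T')\ge\|\phi\circ h-h\|_p\ge d_I^p(T,T').
\]
Lemma \ref{lem:glue} now proves (i) for $d_I^p$-continuous paths.

Suppose that $\gamma$ is only $d_I$-continuous. For $\epsilon>0$ let $T^\epsilon=i^\epsilon(T)$, so that $d_I(T,T^\epsilon)\le\epsilon$. Interleavings restrict to these subtrees, so $T\mapsto T^\epsilon$ is $1$-Lipschitz for $d_I$. It replaces each bar $[a,b)$ by $[a+\epsilon,b)$, discarding it if this is empty. This is also $1$-Lipschitz for $W_p$. Indeed, surviving pairs keep their cost and unmatched bars become cheaper, while a bar whose partner has moved onto or across the diagonal is no farther from the diagonal than from that partner.

If $d_I(T,T')<\epsilon/2$, then every bar of $T'$ longer than $\epsilon$ is matched to a bar of $T$. So the number of leaves of $\gamma(t)^\epsilon$ is locally bounded in $t$, hence bounded. By Lemma \ref{lem:bounded}, the path $\gamma^\epsilon$ is $d_I^p$-continuous, and
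\[
d_I^p\big(\gamma(0)^\epsilon,\gamma(1)^\epsilon\big)\le L_{W_p}(\gamma^\epsilon)\le L_{W_p}(\gamma).
\]
By the same lemma, the left side tends to $d_I^p(\gamma(0),\gamma(1))$ as $\epsilon\to0$. Applying this to subpaths proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}(ii)]
Let $[a,b]$ contain the critical values of $T$ and $T'$. Let $\mathcal K\subseteq\MT_{n+m}$ be the set of trees presented on $K_{n+m}$ with labels in $[a,b]$. As a continuous image of a compact polytope, $\mathcal K$ is compact for $d_I^p$. By the Arzel\`a--Ascoli theorem and lower semicontinuity of length, it suffices to turn any chain from $T$ to $T'$ of cost $\Lambda$ into a path in $\mathcal K$ of length at most $\Lambda$.

Replace every label by its nearest point in $[a,b]$. The effect on a presented tree depends only on that tree, and $T$ and $T'$ are unchanged, so we obtain a chain of no greater cost. Interpolating labels linearly gives a path $T_t$, which on the time interval of each link has the form $T(G,h_t)$.

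We follow each leaf of $T$ forwards along this path, as is done for $p=\infty$ in \cite{PGPR}. If the point has height $y$ at the start of a link, choose a vertex $v$ of $G$ in the component that it represents. At time $t$ take the point above $v$ at height $\max(y,h_t(v))$. Follow the leaves of $T'$ backwards in the same way. Let $A_t\subseteq T_t$ be the subtree of ancestors of these $n+m$ marked points. Then $A_0=T$ and $A_1=T'$. The heights of the marked points and of their least common ancestors are continuous in $t$ and lie in $[a,b]$, so $A_t$ is a $d_I^p$-continuous path in $\mathcal K$.

Divide each link at finitely many times, so that on each remaining open interval the weak order of the labels $h_t$ and the constants $y$ does not change. For $s,t$ in one such interval, there is an increasing homeomorphism $\phi$ of $\R$ fixing the constants, with $h_t=\phi\circ h_s$, and $A_t$ is $A_s$ with its heights changed by $\phi$. Let $h$ be the labeling of a minimal presentation of $A_s$.

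A leaf of $A_s$ whose height is not one of the constants has height $h_s(v)$, where $v$ is its chosen vertex. Distinct leaves are incomparable, so they have distinct vertices. At any height $c$, the number of edges in a minimal presentation of $A_s$ is at most the corresponding number for $T_s$. This in turn is at most the number of edges of $G$ labeled $c$, since merging $j$ components takes at least $j-1$ edges. Thus the labels of $h$ that are moved by $\phi$ form a submultiset of the labels $h_s$, and
\[
d_I^p(A_s,A_t)\le\|\phi\circ h-h\|_p\le\|h_t-h_s\|_p .
\]
Summing over the intervals shows that the path $A_t$ has length at most $\Lambda$.
\end{proof}

\section{Discussion}

\subsection{Measuring paths of Reeb graphs}

The universal distance is defined as the largest stable distance. Theorem \ref{thm:main} characterizes it from below as well: it is the only stable length metric that dominates $d_I$. The theorem also shows that the universal length of a time-varying Reeb graph is determined by its barcodes alone, provided the graph varies continuously. For two graphs that are close in the sense of Theorem \ref{thm:three}, a single bottleneck computation gives $d_U$ within a factor of three.

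\subsection{Future work}

We leave several questions open. We have constructed geodesics in $\RG$, but do not know whether they always exist in $\overline{\RG}$, or whether the bound $O(nm)$ in Theorem \ref{thm:geo} can be made linear. The constant $3$ in Theorem \ref{thm:three} is optimal for $d_U$, but may not be for the smaller distances $\dFD$ and $d_I$. Finally, for $p=\infty$ the bound $n+m$ in Theorem \ref{thm:p}(ii) improves to the sharp value $n+m-1$ \cite[Theorem B]{PGPR}. We do not know whether the same is true for finite $p$.

\end{document}
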